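\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hg}{\widehat\gamma}
\DeclareMathOperator{\Mean}{Mean}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the free energy fluctuation theorem for the soft spherical Sherrington--Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
J.~O.~Lee and S.~Lee proved by steepest descent that the free energy of the soft spherical Sherrington--Kirkpatrick model has Gaussian fluctuations at high temperature and Tracy--Widom fluctuations at low temperature. We give a short real-variable proof of their theorem in its full generality. The partition function is an explicit factor times the expectation of a bounded function of one weighted sum of squared Gaussians. The central limit theorem evaluates this expectation at high temperature, and Markov's inequality controls it at low and critical temperature. The confinement does not need to be analytic.
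\end{abstract}

\section{Introduction}

The spherical Sherrington--Kirkpatrick (SSK) model of Kosterlitz, Thouless, and Jones \cite{KTJ} is a mean-field spin glass whose energy is a random quadratic form $\langle\sigma,M\sigma\rangle$ on the sphere $\|\sigma\|^2=N$. Baik and Lee \cite{BL16} determined the fluctuations of its free energy from a contour integral formula. Above the critical temperature they have size $N^{-1}$ and a Gaussian limit. Below it they have size $N^{-2/3}$ and a Tracy--Widom limit. Later work treats, among other things, ferromagnetic interaction \cite{BL17}, sparse disorder \cite{KL}, and the critical window \cite{Landon}.

In the soft spherical model the spin ranges over all of $\R^N$, and a convex function $f$ penalizes its length. The partition function and the free energy at inverse temperature $\beta>0$ are
\begin{equation}\label{eq:Z}
Z_N(\beta)=\int_{\R^N}\exp\left\{\beta\langle v,Mv\rangle-\beta Nf\left(\frac{\|v\|^2}{N}\right)\right\}dv,
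\qquad F_N(\beta)=\frac1N\log Z_N(\beta).
\end{equation}
Ben Arous, Dembo, and Guionnet \cite{BDG} analyzed this model, including its limiting free energy, in their study of aging. Recently, J.~O.~Lee and S.~Lee \cite{LL} showed that it has the same fluctuation transition as the SSK model. The basic example of their result is the following.

\begin{theorem}[GOE disorder and quadratic confinement; {\cite[Theorem 1.1]{LL}}]\label{thm:GOE}
Take $f(t)=\kappa t^2/2$ with $\kappa>0$, and let $M$ be a GOE matrix whose off-diagonal entries have variance $1/N$.
\begin{enumerate}
\item[\textup{(i)}] For $0<\beta<\kappa/4$ and $q=\sqrt{2\beta/(\kappa-2\beta)}$,
\[
N\Bigl(F_N(\beta)-\frac14-\frac12\log\frac{\pi q}{\beta}\Bigr)\Rightarrow
\mathcal N\Bigl(\frac14\log(1-q^2)-\frac12\log2,\ -\frac12\log(1-q^2)\Bigr).
\]
\item[\textup{(ii)}] For $\beta>\kappa/4$, with $TW_1$ denoting the GOE Tracy--Widom law,
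\[
\frac{N^{2/3}}{2\beta/\kappa-1/2}\Bigl(F_N(\beta)-\frac{2\beta}{\kappa}+\frac14-\frac12\log\frac\pi\beta\Bigr)\Rightarrow TW_1 .
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{LL}, stated below as Theorem~\ref{thm:main}, allows general $M$ and $f$. Its proof there, the only one we know of, writes $Z_N$ as a radial integral of contour integrals. The radial integral is cut into a bulk part and an edge part, and each part is estimated in each regime. This requires a holomorphic extension of $f$, control of random saddle points, and the construction of a steepest-descent contour, with estimates uniform in the radius.

The purpose of this paper is to give a proof without any of these steps. We never condition on the radius. Instead we add and subtract $\beta z\|v\|^2$ in the exponent of \eqref{eq:Z}, for one real number $z$ above the spectrum. This gives
\[
Z_N=(\text{explicit factor})\times\E\, e^{-\beta N D(T)},
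\]
where $T$ is a weighted sum of independent squared Gaussians and $D\ge0$ is the gap in the Fenchel--Young inequality for $f$. The point is that the integrand is at most $1$. At high temperature, convergence in distribution is therefore enough to compute the expectation, and no tail estimate is needed. At low temperature, the same inequality is already a sufficient upper bound. The matching lower bound comes from Markov's inequality and the explicit density of the first summand of $T$.

Several of the ingredients are old. The use of a Gaussian measure with a Lagrange multiplier for spherical models, and the picture in which the top mode absorbs the excess norm at low temperature, go back to Berlin and Kac \cite{BK} and Lewis and Wannier \cite{LW}. The work closest in method is that of Guionnet and Ma\"ida \cite{GM}, who obtained the constant-order term of rank-one spherical integrals at high temperature from a Gaussian change of measure and a central limit theorem; see also \cite{Huang}. Section~\ref{sec:high} is the analogue of their argument for the soft model. For the limiting free energy, Genovese and Tantari \cite{GT} studied a Legendre duality between spherical and Gaussian spin glasses, and Banerjee \cite{Banerjee} gave a short derivation in the SSK model. Our contribution is to show that, under a convex confinement, the change of measure alone reaches the fluctuation scale in both regimes.

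\subsection{Main result}

We work in the setting of \cite{LL}.

\begin{definition}\label{def:f}
A confinement is a $C^1$ function $f:[0,\infty)\to\R$ that is strongly convex: for some $\alpha>0$,
\begin{equation}\label{eq:convex}
f(t)\ge f(s)+f'(s)(t-s)+\frac\alpha2(t-s)^2,\qquad s,t\ge0 .
\end{equation}
In particular $f(t)/t\to\infty$. For $z\in\R$, we write $V(z)=\max_{t\ge0}(zt-f(t))$ and denote the maximizer by $\tau_z$.
\end{definition}

The disorder $M$ is a random real symmetric $N\times N$ matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. It is subject to four conditions, which originate in \cite{BL16}. The first two describe where the eigenvalues lie.

\begin{condition}[Regularity of measure]\label{cond:measure}
The measures $\nu_N=\frac1N\sum_i\delta_{\lambda_i}$ have a weak limit $\nu$ in probability. This limit is a probability measure with support $[C_-,C_+]$ and a density that is positive in the interior. For some $s_\nu>0$, the density equals $s_\nu\sqrt{C_+-x}\,(1+O(C_+-x))$ as $x\uparrow C_+$.
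\end{condition}

\begin{condition}[Rigidity]\label{cond:rigidity}
Define $\xi_k$ by $\nu([\xi_k,\infty))=(k-\frac12)/N$, and put $\widehat k=\min\{k,N+1-k\}$. For all $\epsilon,K>0$, the event
\[
\Xi_N(\epsilon)=\bigl\{|\lambda_k-\xi_k|\le \widehat k^{-1/3}N^{-2/3+\epsilon}\text{ for }1\le k\le N\bigr\}
\]
has probability at least $1-N^{-K}$ when $N$ is large. In addition, for a constant $C>1$,
\begin{equation}\label{eq:xi}
C^{-1}(k/N)^{2/3}\le C_+-\xi_k\le C(k/N)^{2/3},\qquad 1\le k\le N .
\end{equation}
\end{condition}

By a union bound over $k$, this is equivalent to the formulation by stochastic domination in \cite{LL}. The other two conditions supply the limit laws.

\begin{condition}[Linear statistics]\label{cond:linear}
If $\varphi:\R\to\R$ has compact support and is analytic near $[C_-,C_+]$, then $\mathcal N_\varphi:=\sum_i\varphi(\lambda_i)-N\int\varphi\,d\nu$ has a Gaussian limit in distribution. Its mean $\Mean(\varphi)$ and variance $\Var(\varphi)$ are determined by the values of $\varphi$ on $[C_-,C_+]$.
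\end{condition}

\begin{condition}[Largest eigenvalue]\label{cond:TW}
We have $(s_\nu\pi N)^{2/3}(\lambda_1-C_+)\Rightarrow TW_1$.
\end{condition}

For $z\ge C_+$ set
\[
L(z)=\int\log(z-x)\,d\nu(x),\qquad m(z)=\int\frac{d\nu(x)}{z-x}.
\]
Both are finite by Condition~\ref{cond:measure}. Put $\beta_c=m(C_+)/2$ and $\beta^*=\beta_c/\tau_{C_+}$, where $\beta^*=\infty$ if $\tau_{C_+}=0$. For $\beta\le\beta^*$, let $\hg$ be the unique solution in $[C_+,\infty)$ of
\begin{equation}\label{eq:gamma}
2\beta\tau_{\hg}=m(\hg)
\end{equation}
(see Lemma~\ref{lem:gamma}). For $\beta>\beta^*$, let $\hg=C_+$. In both cases define
\begin{equation}\label{eq:F}
F(\beta)=\beta V(\hg)+\frac12\log\frac\pi\beta-\frac12L(\hg).
\end{equation}

\begin{theorem}[General case; {\cite[Theorem 1.9]{LL}}]\label{thm:main}
Let $f$ be a confinement, let $M$ satisfy Conditions~\ref{cond:measure}--\ref{cond:TW}, and fix $\beta>0$. If $\beta<\beta^*$, assume that $f''(\tau_{\hg})$ exists. Then, as $N\to\infty$:
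\begin{enumerate}
\item[\textup{(i)}] $F_N(\beta)\to F(\beta)$ in probability.
\item[\textup{(ii)}] For $\beta<\beta^*$, we have $N(F_N(\beta)-F(\beta))\Rightarrow\mathcal N(\ell(\beta),\sigma^2(\beta))$ with
\[
\ell(\beta)=-\frac12\Mean(\varphi)-\frac12\log\Bigl(1-\frac{f''(\tau_{\hg})}{2\beta}\int\varphi''\,d\nu\Bigr),
\qquad \sigma^2(\beta)=\frac14\Var(\varphi),
\]
where $\varphi$ is any compactly supported function equal to $\log(\hg-x)$ near $[C_-,C_+]$.
\item[\textup{(iii)}] For $\beta>\beta^*$,
\[
\frac{(s_\nu\pi N)^{2/3}}{\beta\tau_{C_+}-\beta_c}\bigl(F_N(\beta)-F(\beta)\bigr)\Rightarrow TW_1 .
\]
\end{enumerate}
\end{theorem}

In \cite{LL}, $f$ is assumed to extend holomorphically near $\tau_{\hg}$ in every regime, so the statement above contains theirs.

Throughout, $c$, $C$, and the constants in $O(\cdot)$ are positive, deterministic, and independent of $N$. They may depend on $\beta$, $f$, $\nu$, and $\epsilon$. We always take $N$ sufficiently large.

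\subsection{Organization of the paper}

Section~\ref{sec:rep} contains the change of measure. We apply it with $z=\hg$ in Section~\ref{sec:high} and with $z$ slightly above $\lambda_1$ in Section~\ref{sec:low}. The two theorems are deduced in Section~\ref{sec:proof}. Appendix~\ref{app} proves the edge estimate used in Section~\ref{sec:low}.

\section{Gaussian representation}\label{sec:rep}

Let $g_1,\dots,g_N$ be independent standard Gaussian variables, independent of $M$. We write $\E_g$ and $\Prob_g$ for expectation and probability with $M$ held fixed. For $z>\lambda_1$, define
\[
L_N(z)=\frac1N\sum_{i=1}^N\log(z-\lambda_i),\qquad
m_N(z)=\frac1N\sum_{i=1}^N\frac1{z-\lambda_i},\qquad
T_z=\frac1{2\beta N}\sum_{i=1}^N\frac{g_i^2}{z-\lambda_i}.
\]

\begin{lemma}\label{lem:rep}
For every $z>\lambda_1$,
\begin{equation}\label{eq:rep}
F_N(\beta)=\frac12\log\frac\pi\beta-\frac12L_N(z)+\frac1N\log\E_g\, e^{\beta N(zT_z-f(T_z))}.
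\end{equation}
\end{lemma}

\begin{proof}
Use coordinates in an orthonormal eigenbasis of $M$, and write $t=\|v\|^2/N$. The integrand in \eqref{eq:Z} is
\[
e^{-\beta\sum_i(z-\lambda_i)v_i^2}\cdot e^{\beta N(zt-f(t))}.
\]
The first factor is $(\pi/\beta)^{N/2}e^{-NL_N(z)/2}$ times the density of the vector $\bigl(g_i/\sqrt{2\beta(z-\lambda_i)}\bigr)_{i\le N}$. For this vector, $t=T_z$.
\end{proof}

The exponent in \eqref{eq:rep} is largest when $T_z=\tau_z$, whereas $\E_gT_z=m_N(z)/(2\beta)$. Equation \eqref{eq:gamma} asks that these two values agree in the limit.

\begin{lemma}\label{lem:gamma}
For $\beta\le\beta^*$, equation \eqref{eq:gamma} has exactly one solution $\hg\ge C_+$, and $\hg=C_+$ if and only if $\beta=\beta^*$. For every $\beta>0$, we have $\tau_{\hg}>0$ and $f'(\tau_{\hg})=\hg$.
\end{lemma}

\begin{proof}
The function $f'$ is continuous and increases strictly to infinity. We have $\tau_z=0$ for $z\le f'(0)$ and $\tau_z=(f')^{-1}(z)$ otherwise. On $[C_+,\infty)$, the function $m$ is positive, continuous, and strictly decreasing. Hence $2\beta\tau_z-m(z)$ is continuous there and increases strictly from $2(\beta\tau_{C_+}-\beta_c)$ to infinity. This gives the first assertion. Finally, $\tau_{\hg}>0$ follows from \eqref{eq:gamma} if $\beta\le\beta^*$, and from $\beta^*<\infty$ if $\beta>\beta^*$. Thus $f'(\tau_{\hg})=\hg$.
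\end{proof}

\section{High-temperature regime, $0<\beta<\beta^*$}\label{sec:high}

Here $\hg>C_+$, so with probability tending to one we may take $z=\hg$ in Lemma~\ref{lem:rep}.

\begin{proposition}\label{prop:high}
Let $\beta<\beta^*$, let $\varphi$ be as in Theorem~\ref{thm:main}\textup{(ii)}, and put
\[
\tau=\tau_{\hg},\qquad s^2=\frac1{2\beta^2}\int\frac{d\nu(x)}{(\hg-x)^2}.
\]
If $f''(\tau)$ exists, then in probability
\[
N\bigl(F_N(\beta)-F(\beta)\bigr)+\frac12\mathcal N_\varphi\to-\frac12\log\bigl(1+\beta f''(\tau)s^2\bigr).
\]
\end{proposition}

\begin{proof}
Choose a bounded open interval $U\supset[C_-,C_+]$ with $\sup U<\hg$ on which $\varphi(x)=\log(\hg-x)$. Let $\Omega_N$ be the event that
\begin{equation}\label{eq:good}
\lambda_1,\dots,\lambda_N\in U
\qquad\text{and}\qquad
\Bigl|\int\frac{d(\nu_N-\nu)(x)}{(\hg-x)^j}\Bigr|\le N^{-2/3}\quad(j=1,2).
\end{equation}
Then $\Prob(\Omega_N)\to1$. Indeed, Condition~\ref{cond:rigidity} gives the first requirement. The second follows from the tightness in Condition~\ref{cond:linear}, applied to $(\hg-x)^{-j}$ cut off outside $U$.

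Put $T=T_{\hg}$ and $D(t)=V(\hg)-\hg t+f(t)\ge0$. On $\Omega_N$, Lemma~\ref{lem:rep} reads
\begin{equation}\label{eq:high}
N\bigl(F_N(\beta)-F(\beta)\bigr)+\frac12\mathcal N_\varphi=\log\E_g\,e^{-\beta ND(T)} .
\end{equation}
It suffices to show that the right side has the stated limit along every deterministic sequence of spectra satisfying \eqref{eq:good}, since the convergence is then uniform on $\Omega_N$.

Fix such a sequence. By \eqref{eq:gamma},
\[
\sqrt N(T-\tau)=\frac1{2\beta\sqrt N}\sum_{i=1}^N\frac{g_i^2-1}{\hg-\lambda_i}+\frac{\sqrt N}{2\beta}\bigl(m_N(\hg)-m(\hg)\bigr).
\]
By \eqref{eq:good}, the second term tends to zero, the variance of the first term tends to $s^2$, and the weights $(\hg-\lambda_i)^{-1}$ are uniformly bounded. Lyapunov's central limit theorem gives $\sqrt N(T-\tau)\Rightarrow sg$, with $g$ standard Gaussian.

Since $D(\tau)=D'(\tau)=0$, we have $D(t)=(\frac12f''(\tau)+o(1))(t-\tau)^2$ as $t\to\tau$. Hence $ND(T)\Rightarrow\frac12f''(\tau)s^2g^2$. The function $y\mapsto e^{-\beta y}$ is bounded and continuous on $[0,\infty)$, so
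\[
\E_g\,e^{-\beta ND(T)}\to\E\,e^{-\beta f''(\tau)s^2g^2/2}=\bigl(1+\beta f''(\tau)s^2\bigr)^{-1/2}.\qedhere
\]
\end{proof}

\section{Low-temperature regime, $\beta\ge\beta^*$}\label{sec:low}

This section includes the critical point. Fix $0<\epsilon<1/9$ and set
\begin{equation}\label{eq:z}
\eta=N^{-1+3\epsilon},\qquad z=\lambda_1+\eta,\qquad \mu=\E_gT_z=\frac{m_N(z)}{2\beta}.
\end{equation}
We first record what rigidity says at this point $z$. Estimates of this kind also appear in \cite{BL16} and \cite[Corollary 1.6]{LL}. A direct proof is given in Appendix~\ref{app}.

\begin{lemma}[Edge approximation]\label{lem:edge}
On $\Xi_N(\epsilon)$, we have $z-C_+=O(N^{-2/3+\epsilon})$ and
\[
m_N(z)=2\beta_c+O(N^{-\epsilon}),\qquad L_N(z)=L(C_+)+2\beta_c(z-C_+)+O(\eta).
\]
\end{lemma}

Thus $\mu$ is close to $\beta_c/\beta$, which is less than the preferred value $\tau_{C_+}$ when $\beta>\beta^*$. The next lemma shows that the first coordinate can make up the difference at a cost of only $e^{-O(N\eta)}$.

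\begin{lemma}\label{lem:density}
Under $\Prob_g$, the variable $T_z$ has a density $\rho$ satisfying
\[
\rho(t)\ge\Bigl(1-\frac\mu t\Bigr)\sqrt{\frac{\beta N\eta}{\pi t}}\;e^{-\beta N\eta t},\qquad t>\mu .
\]
\end{lemma}

\begin{proof}
Write $T_z=g_1^2/(2\beta N\eta)+R$. The first term has the decreasing density $p(y)=\sqrt{\beta N\eta/(\pi y)}\,e^{-\beta N\eta y}$ on $(0,\infty)$. The remainder $R$ is nonnegative, is independent of $g_1$, and has mean at most $\mu$. By Markov's inequality,
\[
\rho(t)=\E_g\bigl[p(t-R)\mathbf 1_{\{R<t\}}\bigr]\ge p(t)\,\Prob_g(R<t)\ge p(t)\Bigl(1-\frac\mu t\Bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:low}
If $\beta>\beta^*$, then on $\Xi_N(\epsilon)$
\[
F_N(\beta)=F(\beta)+(\beta\tau_{C_+}-\beta_c)(\lambda_1-C_+)+O(N^{-1+3\epsilon}).
\]
If $\beta=\beta^*$, then $F_N(\beta)=F(\beta)+O(N^{-\epsilon})$ on $\Xi_N(\epsilon)$.
\end{proposition}

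\begin{proof}
In both cases $\hg=C_+$. Put $\tau=\tau_{C_+}>0$, $\psi(t)=zt-f(t)$, and $d=\max\{\mu-\tau,0\}$. Lemma~\ref{lem:edge} gives $\mu=\beta_c/\beta+O(N^{-\epsilon})$. Therefore $d=0$ if $\beta>\beta^*$, and $d=O(N^{-\epsilon})$ if $\beta=\beta^*$. We claim that
\begin{equation}\label{eq:claim}
\frac1N\log\E_g\,e^{\beta N\psi(T_z)}=\beta\psi(\tau)+O(\eta+d).
\end{equation}

For the upper bound, use \eqref{eq:convex} and $f'(\tau)=C_+$. For every $t\ge0$,
\[
\psi(t)-\psi(\tau)\le(z-C_+)(t-\tau)-\frac\alpha2(t-\tau)^2\le\frac{(z-C_+)^2}{2\alpha}\le C\eta .
\]

For the lower bound, consider the interval $I=[\tau+d+\frac1N,\tau+d+\frac2N]\subset[\tau,\tau+1]$. For $t\in I$ we have $t-\mu\ge1/N$, so $\rho(t)\ge cN^{-1}e^{-CN\eta}$ by Lemma~\ref{lem:density}. We also have $\psi(t)\ge\psi(\tau)-C(d+1/N)$, because $|\psi'|\le C$ on $[\tau,\tau+1]$. Hence
\[
\E_g\,e^{\beta N\psi(T_z)}\ge\int_Ie^{\beta N\psi(t)}\rho(t)\,dt\ge cN^{-2}e^{\beta N\psi(\tau)-CN(\eta+d)} .
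\]
Since $N^{-1}\log N=O(\eta)$, this proves \eqref{eq:claim}.

Now $\psi(\tau)=V(C_+)+\tau(z-C_+)$. Inserting \eqref{eq:claim} and the expansion of $L_N(z)$ into \eqref{eq:rep}, we get
\[
F_N(\beta)=F(\beta)+(\beta\tau-\beta_c)(z-C_+)+O(\eta+d).
\]
Replacing $z$ by $\lambda_1$ changes the right side by $O(\eta)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\beta<\beta^*$ we have $\beta s^2=-\frac1{2\beta}\int\varphi''\,d\nu$. Part (ii) therefore follows from Proposition~\ref{prop:high}, Condition~\ref{cond:linear}, and Slutsky's theorem. Part (iii) follows from Proposition~\ref{prop:low} and Condition~\ref{cond:TW}, since $\Prob(\Xi_N(\epsilon))\to1$ and $N^{-1+3\epsilon}=o(N^{-2/3})$. These two parts imply (i) for $\beta\ne\beta^*$. For $\beta=\beta^*$, part (i) follows from the second assertion of Proposition~\ref{prop:low}.
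\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GOE}]
We use the following standard facts; see \cite[Section 3]{BL16}. The GOE satisfies Conditions~\ref{cond:measure}--\ref{cond:TW} with $d\nu=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$. Moreover, with $c_k=\frac1\pi\int_0^\pi\varphi(2\cos\theta)\cos(k\theta)\,d\theta$,
\[
\Mean(\varphi)=\frac{\varphi(2)+\varphi(-2)}4-\frac{c_0}2,\qquad \Var(\varphi)=2\sum_{k\ge1}kc_k^2 .
\]

For $0<q\le1$, the semicircle law has $m(q+q^{-1})=q$ and $L(q+q^{-1})=q^2/2-\log q$. For $z>0$ we have $\tau_z=z/\kappa$ and $V(z)=z^2/(2\kappa)$. Thus $s_\nu=1/\pi$, $\beta_c=1/2$, and $\beta^*=\kappa/4$, and part (ii) is Theorem~\ref{thm:main}(iii).

For $\beta<\kappa/4$, the solution of \eqref{eq:gamma} is $\hg=q+q^{-1}$ with $1+q^{-2}=\kappa/(2\beta)$. This gives $F(\beta)=\frac14+\frac12\log(\pi q/\beta)$. From $\hg-2\cos\theta=q^{-1}|1-qe^{\mathrm i\theta}|^2$ we find $c_0=-\log q$ and $c_k=-q^k/k$ for $k\ge1$. Hence
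\[
\Mean(\varphi)=\frac12\log(1-q^2),\qquad\Var(\varphi)=-2\log(1-q^2).
\]
Finally, $\int\varphi''\,d\nu=m'(\hg)=-q^2/(1-q^2)$, so the argument of the logarithm in $\ell(\beta)$ is $2/(1-q^2)$. Part (i) now follows from Theorem~\ref{thm:main}(ii).
\end{proof}

\appendix

\section{Approximation at the edge}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Put $a_k=C_+-\xi_k$. We begin with three deterministic estimates:
\begin{equation}\label{eq:sums}
\begin{gathered}
\frac1N\sum_k\frac1{a_k^2}=O(N^{1/3}),\qquad
\frac1N\sum_k\frac1{a_k}=2\beta_c+O(N^{-1/3}),\\
\frac1N\sum_k\log a_k=L(C_+)+O(N^{-1}\log N).
\end{gathered}
\end{equation}
The first follows from \eqref{eq:xi}. For the others, let $h\ge0$ be nondecreasing on $[C_-,C_+)$ and $\nu$-integrable. The points $\xi_k$ cut the support into intervals of mass $1/N$, except for the two end intervals, which have mass $1/(2N)$. Comparing $h(\xi_k)$ with the values of $h$ on the intervals to the left and to the right of $\xi_k$ gives
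\[
\int_{C_-}^{\xi_1}h\,d\nu\le\frac1N\sum_kh(\xi_k)\le\int_{C_-}^{\xi_1}h\,d\nu+2\int_{\xi_1}^{C_+}h\,d\nu .
\]
So the average differs from $\int h\,d\nu$ by at most $\int_{\xi_1}^{C_+}h\,d\nu\le C\int_0^{a_1}h(C_+-u)\sqrt u\,du$. Since $a_1\le CN^{-2/3}$, the choices $h(x)=\frac1{C_+-x}$ and $h(x)=\log\frac{C_+-C_-}{C_+-x}$ complete the proof of \eqref{eq:sums}.

Now work on $\Xi_N(\epsilon)$, and put
\[
\delta=N^{-2/3+\epsilon},\qquad b_k=z-\lambda_k\ge\eta,\qquad \Delta_k=b_k-a_k=(z-C_+)+(\xi_k-\lambda_k).
\]
We have $|z-C_+|\le\eta+|\lambda_1-\xi_1|+a_1\le C\delta$, and hence $|\Delta_k|\le C\delta$ for all $k$. The identity $b_k^{-1}-a_k^{-1}=a_k^{-2}(\Delta_k^2/b_k-\Delta_k)$ and \eqref{eq:sums} give
\[
|m_N(z)-2\beta_c|\le CN^{1/3}\bigl(\delta^2/\eta+\delta\bigr)+CN^{-1/3}\le CN^{-\epsilon}.
\]

For $L_N$ we use the inequality
\[
0\le y-1-\log y\le4(y-1)^2\log N,\qquad y\ge1/N .
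\]
For $y\ge1/2$ it follows from Taylor's theorem. For $1/N\le y<1/2$ it holds because the middle expression is at most $\log N$. Taking $y=b_k/a_k\ge\eta/(C_+-C_-)\ge1/N$, we obtain
\[
\log b_k=\log a_k+\frac{z-C_+}{a_k}+\frac{\xi_k-\lambda_k}{a_k}+O\Bigl(\frac{\delta^2\log N}{a_k^2}\Bigr).
\]
By Condition~\ref{cond:rigidity}, the third term is at most $CN^\epsilon\,\widehat k^{-1/3}k^{-2/3}\le CN^\epsilon/\widehat k$ in absolute value. Averaging over $k$ and using \eqref{eq:sums} gives
\[
L_N(z)=L(C_+)+2\beta_c(z-C_+)+O\bigl(\delta N^{-1/3}+N^{-1+\epsilon}\log N+\delta^2N^{1/3}\log N\bigr).
\]
The error is $O(N^{-1+2\epsilon}\log N)=O(\eta)$.
\end{proof}

\end{document}
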